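\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\T{\mathcal{T}}
\def\B{\mathcal{B}}
\begin{document}

\title{Finite groups, cylinders, and 4-manifold invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that Mackaay's finite group state-sums of closed
oriented PL 4-manifolds depend neither on the triangulation nor on the
ordering of its vertices. Lifting the labels to a free abelian group removes
all associators from the calculation. One counting lemma, applied to the two
ends of a cylinder, then replaces the Pachner moves and the argument for the
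ordering. The same lemma gives homotopy invariance. We also correct one
exponent in the original axioms, and show by an example that the theorem
needs this correction.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group, $H$ a finite abelian group and $R$ a commutative
ring with unit. In \cite{Ma00} Mackaay associated a state-sum $Z(M,\T)$ to a
triangulated closed oriented 4-manifold and a semi-weak monoidal structure on
a 2-category $\N(G,H,R)$. His main theorem \cite[Thm.~4.3]{Ma00} says that it
does not depend on $\T$. He checks the three Pachner moves, in a notation
which suppresses the associators. For independence of the ordering of the
vertices he appeals to the theory of spherical 2-categories in \cite{Ma99}.

Two other approaches to such state-sums have appeared since. One is
categorical. Cui \cite{Cu19} treated $G$-crossed braided categories, and
Douglas and Reutter \cite{DR18} treated spherical fusion 2-categories over an
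algebraically closed field of characteristic zero; see \cite{Ce26,CJLC26} for
recent developments. These theorems are very general, and their proofs are
correspondingly long. The other approach is homotopical, and is the closest
to ours. Faria Martins and Porter \cite{FMP07} twisted Yetter's invariant
\cite{Ye93} by a cocycle on the classifying space of a crossed module, and
proved homotopy invariance using Brown and Higgins' description of function
spaces by crossed complexes. There the cocycle is part of the input. For
Mackaay's state-sum one must also prove that the weight of a 4-simplex is a
cocycle.

Our proof has two steps, each of which rests on one observation.
\begin{enumerate}
\item The associator on $H$ becomes a coboundary on a free abelian group
covering $H$. After lifting the labels, the coherence relations are linear
equations, and the cocycle condition follows by collecting terms.
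\item If $K\subset L$ is a homotopy equivalence, all labellings of $K$ have
the same number of extensions to $L$, and the normalization of the state-sum
cancels this number. Any two ordered triangulations of $M$ are the ends of
one triangulated cylinder $L$.
\end{enumerate}
We need no moves on triangulations, no duality, no gauge equivalence classes
and no classifying spaces. Apart from elementary topology, we quote only Mac
Lane's coherence theorem and the homology of $\Z^n$.

The ingredients have precedents. Angiono and Galindo \cite[Sect.~3]{AG17}
trivialize braided associators on a covering group, using Breen's alternating
sum, which we use too; see also \cite{Qu99,Br20}. Integral lifts of labels are
familiar from the Pontryagin square \cite{KT13}. The cancellations at the end
of the first step are those of Mackaay's $3\rightleftharpoons3$ calculation,
rearranged. Colourings of a cylinder with differently triangulated ends are
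used for the Dijkgraaf--Witten state-sum \cite{DW90} in \cite{SPHM18}, and
counting cochains by exact sequences is standard in lattice gauge theory. Our
contribution is to combine these into a short and complete proof for all of
Mackaay's structures.

Section~\ref{M} recalls the structures, with the associators made explicit
and one exponent corrected. Sections~\ref{W} and \ref{Z} carry out the two
steps. Section~\ref{F} shows that the correction is necessary. References to
\cite{Ma00} are to the arXiv version.

\section{Monoidal structures on $\N(G,H,R)$}
\label{M}

The state-sum sees only the simple objects, simple 1-morphisms and invertible
scalars of $\N(G,H,R)$, that is, the groups $G$, $H$ and $R^*$. We write $H$
additively. We also let $A$ be the group $R^*$ written additively, and denote
by $\exp\colon A\to R^*$ the return to multiplicative notation. A structure
will consist of maps
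\begin{gather*}
\alpha^0\colon G^3\to H,\qquad \alpha^1\colon H^3\to A,\qquad
\tau\colon H^2\to A,\qquad \pi\colon G^4\to A,\\
\iota^1\colon H\times G^2\to A,\qquad
\iota^2\colon G\times H\times G\to A,\qquad
\iota^3\colon G^2\times H\to A,
\end{gather*}
of which $\alpha^0$ and $\alpha^1$ are 3-cocycles for the trivial actions.

Let us first spell out the brackets $\lceil\ \rceil$ of \cite{Ma00}. Let $\B$
be the monoidal category whose objects are the elements of $H$, each with
automorphism group $A$, with no other morphisms, and with associator
$\alpha^1(x,y,z)\colon x(yz)\to(xy)z$. A \emph{word} is a non-empty sequence
of elements of $H$, and stands for their tensor product bracketed from the
left. An \emph{arrow} $f\colon u\to v$ consists of two words with the same sum
and a scalar $f\in A$. Its reverse is $-f\colon v\to u$. To apply $f$ inside a
longer word, rebracket so that $u$ is a factor, apply $f$, and rebracket
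again. The \emph{value} $\lceil f_1+\dots+f_n\rceil\in A$ of a path of arrows,
applied in the order written, is its composite in $\B$. It is the sum of the
$f_i$ and of the associators used, and is well defined by Mac Lane's coherence
theorem.

Fix $a\in H$. A family of arrows $c(x)\colon ax\to xa$ is
\emph{multiplicative} if moving $a$ past $x$ and then past $y$ agrees in $\B$
with moving it past their product. Explicitly,
\begin{equation}\label{mult}
c(x+y)-c(x)-c(y)=\alpha^1(a,x,y)-\alpha^1(x,a,y)+\alpha^1(x,y,a).
\end{equation}
We regard $\tau(x,y)$ as an arrow $xy\to yx$.

It is convenient to index the remaining maps by simplices. All our simplicial
complexes are finite and have totally ordered vertices. An assignment of
elements $g_{ij}\in G$ to the edges is \emph{flat} if $g_{ik}=g_{jk}g_{ij}$ on
every triangle $(ijk)$. It then defines an $H$-valued simplicial 3-cochain
$$a_{ijkl}=\alpha^0(g_{kl},g_{jk},g_{ij}),$$
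and $da=0$ because $\alpha^0$ is a cocycle. For a tetrahedron $t=(ijkl)$ we
have five families of arrows $a_tx\to xa_t$:
\begin{gather*}
\iota^0_t(x)=-\tau(x,a_t),\qquad \iota^4_t(x)=\tau(a_t,x),\\
\iota^1_t(x)=\iota^1(x,g_{jk},g_{ij}),\quad
\iota^2_t(x)=\iota^2(g_{kl},x,g_{ij}),\quad
\iota^3_t(x)=\iota^3(g_{kl},g_{jk},x).
\end{gather*}
For a 4-simplex we have the arrow
$$\pi_{ijklm}=\pi(g_{lm},g_{kl},g_{jk},g_{ij})\colon\
a_{ijkl}\,a_{ijlm}\,a_{jklm}\to a_{iklm}\,a_{ijkm}.$$
This is the direction in which $\pi$ is composed in the formulas of
\cite{Ma00}.

\begin{definition}\label{struc}
The maps above, assumed normalized, form a {\rm semi-weak monoidal structure}
if the following hold for all flat assignments on simplices.
\begin{enumerate}
\item[{\rm(H)}] For every $a\in H$ the families $\tau(a,\cdot)$ and
$-\tau(\cdot,a)$ are multiplicative. So are $\iota^1_t$, $\iota^2_t$ and
$\iota^3_t$.
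\item[{\rm(N)}] On $(01234)$, for every $x\in H$, the following paths from
$a_{0123}a_{0134}a_{1234}\,x$ to $x\,a_{0234}a_{0124}$ have equal values. Each
$\iota$ is evaluated at $x$, and $\pi=\pi_{01234}$.
\begin{align*}
\lceil\iota^1_{1234}+\iota^1_{0134}+\iota^0_{0123}+\pi\rceil
 &=\lceil\pi+\iota^1_{0124}+\iota^1_{0234}\rceil,\tag{N1}\\
\lceil\iota^2_{1234}+\iota^2_{0134}+\iota^1_{0123}+\pi\rceil
 &=\lceil\pi+\iota^1_{0124}+\iota^2_{0234}\rceil,\tag{N2}\\
\lceil\iota^3_{1234}+\iota^2_{0134}+\iota^2_{0123}+\pi\rceil
 &=\lceil\pi+\iota^2_{0124}+\iota^3_{0234}\rceil,\tag{N3}\\
\lceil\iota^4_{1234}+\iota^3_{0134}+\iota^3_{0123}+\pi\rceil
 &=\lceil\pi+\iota^3_{0124}+\iota^3_{0234}\rceil.\tag{N4}
\end{align*}
\item[{\rm(S)}] On $(012345)$, the following paths from
$a_{0123}a_{0134}a_{1234}a_{0145}a_{1245}a_{2345}$ to
$a_{0345}a_{0235}a_{0125}$ have equal values:
\begin{multline*}
\lceil\pi_{01234}+\pi_{01245}+\iota^1_{0125}(a_{2345})+\pi_{02345}\rceil\\
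=\lceil-\iota^2_{0145}(a_{1234})+\pi_{12345}+\pi_{01345}
-\iota^3_{0345}(a_{0123})+\pi_{01235}\rceil.
\end{multline*}
\end{enumerate}
\end{definition}

This is \cite[Def.~3.1]{Ma00}, whose variables $g_1,g_2,\dots$ are the labels
of the consecutive edges, starting with the last. Condition (H) comprises the
hexagons and the three relations with two consecutive arrows. Conditions
(N1)--(N4) are the Kapranov--Voevodsky diagrams \cite{KV94} from
$({\to}\otimes\bullet\otimes\bullet\otimes\bullet)$ to
$(\bullet\otimes\bullet\otimes\bullet\otimes{\to})$. We have retained the
scalars common to both sides, which \cite{Ma00} omits, so that the paths are
visible. Condition (S) is the relation for five objects.

There is one difference. In \cite{Ma00} the factor $\iota^2$ in (S) is printed
without an inverse. The path has to begin with
$a_{1234}a_{0145}\to a_{0145}a_{1234}$, which is the reverse of $\iota^2$, so
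the inverse is required. With the printed exponent the theorem is false, as we
show in Section~\ref{F}.

\section{The partition function}
\label{W}

A \emph{labelling} $\ell=(g,h)$ of a complex $K$ is a flat assignment $g$
together with a cochain $h\in C^2(K;H)$ such that $dh=a$. These are Mackaay's
local semi-flatness conditions. They give for each tetrahedron an arrow with
scalar $0$,
$$\varphi_{ijkl}\colon\ h_{ikl}\,h_{ijk}\,a_{ijkl}\to h_{ijl}\,h_{jkl}.$$

\begin{definition}\label{weight}
The {\rm partition function} $\omega_\ell\in C^4(K;A)$ assigns to a 4-simplex,
with vertices renamed $0,\dots,4$, the value of the closed path
$$
\begin{array}{cl}
 & h_{034}\,h_{023}\,h_{012}\,a_{0234}\,a_{0124}\\
\xrightarrow{-\iota^3_{0234}(h_{012})}
 & h_{034}\,h_{023}\,a_{0234}\,h_{012}\,a_{0124}\\
\xrightarrow{\varphi_{0234}}
 & h_{024}\,h_{234}\,h_{012}\,a_{0124}\\
\xrightarrow{\tau(h_{234},h_{012})}
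 & h_{024}\,h_{012}\,h_{234}\,a_{0124}\\
\xrightarrow{-\iota^1_{0124}(h_{234})}
 & h_{024}\,h_{012}\,a_{0124}\,h_{234}\\
\xrightarrow{\varphi_{0124}-\varphi_{1234}-\varphi_{0134}}
 & h_{034}\,h_{013}\,a_{0134}\,h_{123}\,a_{1234}\\
\xrightarrow{\iota^2_{0134}(h_{123})}
 & h_{034}\,h_{013}\,h_{123}\,a_{0134}\,a_{1234}\\
\xrightarrow{-\varphi_{0123}}
 & h_{034}\,h_{023}\,h_{012}\,a_{0123}\,a_{0134}\,a_{1234}\\
\xrightarrow{\pi_{01234}}
 & h_{034}\,h_{023}\,h_{012}\,a_{0234}\,a_{0124}.
\end{array}
$$
\end{definition}

Thus $\exp\omega_\ell(ijklm)$ is the product of five bracketed factors called
$Z((ijklm))$ in \cite[Def.~4.1]{Ma00}. For $G=\{1\}$ the path gives the formula
with six associators displayed after that definition.

We now remove the brackets. Choose a surjection $F\to H$ from a free abelian
group of finite rank. Consider words with letters in $F$, and arrows whose
source and target have the same sum in $F$. Structure maps and values of paths
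are computed on the images in $H$.

\begin{lemma}\label{erase}
There is an $A$-valued function $\mu$ on words in $F$ such that the scalars
$\tilde f=f-\mu(u)+\mu(v)$, defined for arrows $f\colon u\to v$, have the
following properties.
\begin{enumerate}
\item[{\rm(a)}] Every path from $w$ to $w'$ satisfies
$$\lceil f_1+\dots+f_n\rceil=\tilde f_1+\dots+\tilde f_n+\mu(w)-\mu(w').$$
\item[{\rm(b)}] If $c(x)\colon ax\to xa$ is multiplicative, then
$\tilde c\colon F\to A$ is additive.
\end{enumerate}
\end{lemma}

\begin{proof}
The integral homology of $F$ is the exterior algebra $\Lambda^*F$, and
$x_1\wedge x_2\wedge x_3$ is represented by the cycle
$\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)
[x_{\sigma1}|x_{\sigma2}|x_{\sigma3}]$ \cite[V.5, V.6.4]{Bro82}. Since $H_2(F)$
is free, a 3-cocycle vanishing on these cycles is a coboundary, by universal
coefficients. The value of $\alpha^1$ on $a\wedge x\wedge y$ is the right-hand
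side of \eqref{mult} minus the same expression with $x$ and $y$ exchanged.
This is zero, because \eqref{mult} holds for $c=\tau(a,\cdot)$ and its
left-hand side is symmetric. Hence there is $m\colon F^2\to A$ with
\begin{equation}\label{cob}
\alpha^1(x,y,z)=m(y,z)+m(x,y+z)-m(x,y)-m(x+y,z).
\end{equation}

Define $\mu$ on arbitrarily bracketed words by $\mu(x)=0$ for a letter and
$\mu(uv)=\mu(u)+\mu(v)+m(|u|,|v|)$, where $|u|$ is the sum of the letters of
$u$. Replacing a factor $u$ of a bracketed word by a factor $v$ with $|u|=|v|$
changes $\mu$ by $\mu(v)-\mu(u)$. So by \eqref{cob} an associator
$w\to w'$ contributes $\mu(w)-\mu(w')$ to the value of a path, and an
application $w\to w'$ of an arrow $f$ contributes $\tilde f+\mu(w)-\mu(w')$.
Summing along the path gives (a).

For (b), put $\lambda(x)=m(a,x)-m(x,a)$, so that $\tilde c=c-\lambda$.
Substituting \eqref{cob} turns the right-hand side of \eqref{mult} into
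$\lambda(x+y)-\lambda(x)-\lambda(y)$.
\end{proof}

\begin{proposition}\label{cocycle}
For every labelling $\ell$ we have $d\omega_\ell=0$.
\end{proposition}

\begin{proof}
It suffices to consider the 5-simplex $(012345)$. Lift $h$ arbitrarily to a
cochain with values in $F$, and lift $a$ to the coboundary of that cochain.
Then $dh=a$ and $da=0$ hold in $F$, so all the paths in
Definitions~\ref{struc} and \ref{weight} lift to $F$. Replace every scalar $f$
by $\tilde f$, and omit the tildes. By Lemma~\ref{erase}, $\tau$ is now
biadditive, each $\iota^r_t$ is additive, and (N) and (S) hold without
brackets. In particular (S) reads
\begin{equation}\label{dpi}
(d\pi)_{012345}=\iota^3_{0345}(a_{0123})+\iota^2_{0145}(a_{1234})
+\iota^1_{0125}(a_{2345}).
\end{equation}
The path defining $\omega_\ell$ is closed, so
$\omega_\ell=\theta+\pi-d\varphi$, where
$$\theta_{ijklm}=\tau(h_{klm},h_{ijk})-\iota^3_{iklm}(h_{ijk})
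+\iota^2_{ijlm}(h_{jkl})-\iota^1_{ijkm}(h_{klm}).$$
We must show that $d\theta=-d\pi$.

Since $dh=a$, the six $\tau$-terms of $(d\theta)_{012345}$ add up to
\begin{align*}
&\tau(h_{345},\,h_{123}-h_{023}+h_{013})
 +\tau(h_{235}-h_{245}-h_{234},\,h_{012})\\
&\qquad=\tau(h_{345},\,a_{0123}+h_{012})+\tau(a_{2345}-h_{345},\,h_{012})\\
&\qquad=-\iota^0_{0123}(h_{345})+\iota^4_{2345}(h_{012}).
\end{align*}
Add the eighteen $\iota$-terms and sort by argument. Four arguments occur more
than once, and each is handled by one relation:
$$
\begin{array}{c|l|l}
\text{argument}&\text{homomorphism applied to it}&\text{relation}\\ \hline
h_{012}&\iota^4_{2345}+\iota^3_{0245}+\iota^3_{0234}-\iota^3_{0235}
 =\iota^3_{0345}&\text{(N4) on }02345\\
h_{123}&-\iota^3_{1345}-\iota^2_{0134}+\iota^2_{0135}
 =\iota^2_{0145}-\iota^3_{0345}&\text{(N3) on }01345\\
h_{234}&\iota^2_{1245}+\iota^1_{0124}-\iota^2_{0245}
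 =\iota^1_{0125}-\iota^2_{0145}&\text{(N2) on }01245\\
h_{345}&-\iota^1_{1235}-\iota^1_{0135}-\iota^0_{0123}+\iota^1_{0235}
 =-\iota^1_{0125}&\text{(N1) on }01235
\end{array}
$$
The six remaining terms are
$$\iota^3_{0345}(h_{023}-h_{013})+\iota^2_{0145}(h_{134}-h_{124})
+\iota^1_{0125}(h_{245}-h_{235}).$$
Adding them to the four rows and using $dh=a$ again, we get
$$(d\theta)_{012345}=-\iota^3_{0345}(a_{0123})-\iota^2_{0145}(a_{1234})
-\iota^1_{0125}(a_{2345}).$$
This is the negative of \eqref{dpi}.
\end{proof}

\section{The state-sums}
\label{Z}

As the normalization requires, we assume that $\#G$ and $\#H$ are invertible
in $R$. Otherwise the sums are to be read in the localization at these
integers.

\begin{definition}\label{sum}
Let $K$ be a complex with $v_0$ vertices and $v_1$ edges, and let $z$ be an
integral 4-cycle of $K$. Summing over all labellings of $K$, put
$$Z(K,z)=(\#G)^{-v_0}(\#H)^{v_0-v_1}\sum_\ell\exp\langle\omega_\ell,z\rangle.$$
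For a triangulation $\T$ of a closed oriented PL 4-manifold $M$, with
fundamental cycle $[\T]=\sum_S\epsilon(S)S$, put $Z(M,\T)=Z(\T,[\T])$.
\end{definition}

The last quantity is Mackaay's state-sum \cite[Def.~4.2]{Ma00}. The reason for
allowing other complexes is the following lemma.

\begin{lemma}\label{extend}
Let $K\subset L$ be a subcomplex, with the induced ordering, whose inclusion
is a homotopy equivalence. Let $n_0$ and $n_1$ be the numbers of vertices and
edges of $L$ not in $K$. Then every labelling of $K$ has exactly
$(\#G)^{n_0}(\#H)^{n_1-n_0}$ extensions to $L$. Consequently $Z(L,z)=Z(K,z)$
for every 4-cycle $z$ of $K$.
\end{lemma}

\begin{proof}
A flat assignment is the same as a functor to $G$ from the groupoid of
homotopy classes of paths between vertices. For each new vertex $v$ choose a
path $\gamma_v$ from a vertex of $K$ to $v$, and for $v\in K$ let $\gamma_v$ be
constant. Every class of paths in $L$ from $v$ to $w$ is uniquely of the form
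$\gamma_v^{-1}$, followed by a class of paths in $K$, followed by $\gamma_w$.
So an extension of $g$ amounts to an arbitrary choice of values on the $n_0$
new paths $\gamma_v$. This gives $(\#G)^{n_0}$ extensions.

Fix one of them, and with it the cocycle $a$ on $L$. Let $h_0$ be the
extension of $h$ by zero. The admissible extensions of $h$ are the cochains
$h_0+b$ with $b\in C^2(L,K;H)$ and $db=a-dh_0$. The right-hand side is a
relative cocycle, and the complex $C^*(L,K;H)$ is exact. So solutions exist,
and they form a coset of the group of relative 2-cocycles. By exactness this
group is isomorphic to $C^1(L,K;H)/dC^0(L,K;H)$, and $d$ is injective on
$C^0(L,K;H)$. Its order is therefore $(\#H)^{n_1-n_0}$.

Finally, $\langle\omega_\ell,z\rangle$ depends only on the restriction of
$\ell$ to $K$, and the number of extensions is the ratio of the two
normalization factors.
\end{proof}

\begin{theorem}\label{main}
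For every semi-weak monoidal structure on $\N(G,H,R)$, the value $Z(M,\T)$ is
the same for all triangulations $\T$ of $M$ and all orderings of their
vertices.
\end{theorem}

\begin{proof}
Let $\T_0$ and $\T_1$ be ordered triangulations, possibly differing only in
the ordering. We triangulate $M\times[0,1]$ as follows. Put $\T_0$ at level
$0$, $\T_1$ at level $1$, and a common subdivision at level $\frac12$. Fill in
the prisms $\sigma\times[0,\frac12]$ for $\sigma\in\T_0$ and
$\sigma\times[\frac12,1]$ for $\sigma\in\T_1$, in order of increasing
dimension, by coning their boundaries from interior points. Call the result
$L$. Its ends have no common vertex, so $L$ has an ordering which extends both
given ones.

Both ends are deformation retracts of $L$, and $[\T_0]$ and $[\T_1]$ are
homologous in $L$. Hence
$$Z(\T_0,[\T_0])=Z(L,[\T_0])=Z(L,[\T_1])=Z(\T_1,[\T_1]).$$
The outer equalities are Lemma~\ref{extend}. The middle one holds term by
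term, by Proposition~\ref{cocycle}.
\end{proof}

Homotopy invariance is argued in \cite[Sect.~5]{Ma00} through Postnikov
systems, and is proved in \cite{FMP07} for cocycles on crossed modules. Here
it needs only a different cylinder.

\begin{corollary}
If $f\colon M\to M'$ is an orientation-preserving homotopy equivalence of
closed oriented PL 4-manifolds, then $Z(M)=Z(M')$.
\end{corollary}

\begin{proof}
After subdivision and a homotopy, $f$ is a simplicial map $\T\to\T'$. Its
simplicial mapping cylinder $L$ contains $\T'$ and the barycentric subdivision
of $\T$ as disjoint subcomplexes, and deformation retracts onto $\T'$ by a
retraction extending $f$ \cite[proof of Thm.~2C.5]{Ha02}. So both inclusions
are homotopy equivalences and the two fundamental cycles are homologous. The
three equalities above apply again.
\end{proof}

\section{Final remarks}
\label{F}

We show that the exponent of $\iota^2$ in (S) cannot be left as printed in
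\cite{Ma00}. Take $G=H=\Z/3$ and $R=\mathbb{C}$, and identify $\Z/3$ with the
cube roots of unity in $A$. Let $\alpha^1$, $\tau$, $\iota^1$ and $\iota^3$
vanish, and put
$$\iota^2(g,x,g')=gxg',\quad \alpha^0(w,v,u)=uvw(w-u),\quad
\pi(y,w,v,u)=uv^2w^2y.$$
Conditions (H) and (N) hold because $\iota^2$ is trilinear. A flat assignment
$g$ is a 1-cocycle, and with $b_{ijk}=g_{ij}^2g_{jk}^2$ we have $a=db$ and
$\pi=g\cup b\cup g$. Therefore $d\pi=-g\cup a\cup g$, which is (S) with the
printed exponent. The partition function is $\omega_\ell=g\cup(h+b)\cup g$, so
$d\omega_\ell=-2\,g\cup a\cup g=g\cup a\cup g$.

Triangulate $S^4$ as the boundary of $D_1=(012345)$, and as the boundary of
$D_2=(012345)\cup(123456)$. Each $\partial D_i$ contains the 3-skeleton of
$D_i$, so the two complexes have the same labellings. Apply the count in
Lemma~\ref{extend}, which does not use (S), to a vertex of $D_i$. It shows that
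the state-sum of $\partial D_i$ is the average of
$\exp\langle g\cup a\cup g,[D_i]\rangle$ over all flat $g$. For $i=1,2$ the
exponents are
$$\pm g_{01}a_{1234}g_{45}\qquad\text{and}\qquad
\pm g_{01}a_{1234}g_{45}\pm g_{12}a_{2345}g_{56}.$$
Average over $g_{01}$ and $g_{56}$, and write
$(u,v,w,y)=(g_{12},g_{23},g_{34},g_{45})$. The first state-sum is the
proportion of quadruples with $uvwy(w-u)=0$, which is $73/81$. The second is
the proportion which also satisfy $uvwy(y-v)=0$, which is $69/81$. So the
printed axioms do not give an invariant. One could instead reverse the
direction of $\iota^2$, keep the printed (S), and invert $\iota^2$ in the
partition function. That is Theorem~\ref{main} with $\iota^2$ renamed.

Lastly, the involution on $R$ and the spherical structure of $\N(G,H,R)$ have
played no part. Nor has the dimension, once Proposition~\ref{cocycle} is
known: Section~\ref{Z} applies to any weight on labelled $n$-simplices which
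is an $n$-cocycle.

\end{document}
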